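# Failure of the Foreman–Hajnal Partition Theorem at Weakly Compact Cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\kappa^+\nrightarrow(\kappa^3)^2_2$ for every weakly compact cardinal $\kappa$, unless $0^\#$ exists. The same negative relation is consistent at a Ramsey cardinal. So neither property can replace measurability in the partition theorem of Foreman and Hajnal.

## 1. Introduction

Baumgartner and Hajnal [BH73] proved that $\omega_1\to(\alpha)^2_m$ for all countable $\alpha$ and finite $m$. The problem of extending this to $\kappa^+$ for uncountable $\kappa$ goes back to Erdős and Hajnal; see [HL10]. At successor $\kappa$ there are counterexamples in forcing extensions [Pr72] and in $L$ [Re75]. For inaccessible $\kappa$, the main theorem of [BHT93] gives $\kappa^+\to(\kappa+\xi)^2_m$ for all $\xi<\kappa$. For measurable $\kappa$, Foreman and Hajnal [FH03] obtained $\kappa^+\to(\alpha)^2_m$ for all $\alpha$ below an ordinal $\Omega(\kappa)<\kappa^+$ that is much larger than $\kappa^\omega$.

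As far as we know, it has been open whether weak compactness suffices for the Foreman–Hajnal theorem. It does suffice for the polarized counterpart: if $\kappa$ is weakly compact and $\alpha<\kappa^+$, then every finite colouring of $\kappa^+\times\kappa$ is constant on a rectangle of type $\alpha\times\kappa$ [Jo06]. We show that the answer for the ordinary relation is negative, already at the ordinal $\kappa^3$. Moreover, the relation $\kappa^+\to(\kappa^3)^2_2$ at a weakly compact $\kappa$ implies that $0^\#$ exists.

We use the following notation. Powers such as $\kappa^d$ and $\omega^2$ are ordinal powers. The relation $\kappa^+\to(\alpha)^2_m$ says that every colouring of $[\kappa^+]^2$ with $m$ colours is constant on the pairs from some set of order type $\alpha$. The relation $\kappa^+\nrightarrow[\alpha]^2_m$ says that some colouring with $m$ colours takes all $m$ values on every set of order type $\alpha$. Let $\Phi(\kappa)$ be the statement

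$$\kappa^+\nrightarrow[\kappa^d]^2_{2^{d-2}}\qquad\text{for all }3\le d<\omega .$$

Its first instance is $\kappa^+\nrightarrow(\kappa^3)^2_2$.

**Theorem.**

*(i) If $\kappa$ is regular and uncountable and $(\kappa^+)^L=\kappa^+$, then $\Phi(\kappa)$ holds.*

*(ii) If $0^\#$ does not exist, then $\Phi(\kappa)$ holds for every weakly compact $\kappa$.*

*(iii) If GCH holds and $\kappa$ is measurable, then in some cofinality-preserving forcing extension $\kappa$ is Ramsey and $\Phi(\kappa)$ holds.*

Part (ii) follows from (i) by an argument of Kunen. Suppose $\kappa$ is weakly compact and $(\kappa^+)^L<\kappa^+$. Then $\mathcal P(\kappa)\cap L$ has size $\kappa$, so it is measured by a nonprincipal $\kappa$-complete filter. The ultrapower of $L$ by this filter is well-founded, and hence $0^\#$ exists (see [Ka03, §21]). It remains to prove (i) and (iii). Our method says nothing about singular $\kappa$, or about order types below $\kappa^3$.

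## 2. Proof of the theorem

The colouring is built from Todorcevic's walks on ordinals [To87]. It records how two finite sequences interlace, as in Specker's colouring of $\omega^3$ [Sp57]. We first derive $\Phi(\kappa)$ from a combinatorial object, which we call a guide. We then construct a guide in $L$, and finally add one by forcing.

Let $\lambda$ be an infinite limit ordinal and $\lambda^+$ the least cardinal above it. A *$\square_\lambda$-sequence* is a sequence $\langle C_\alpha:\alpha<\lambda^+\rangle$ such that:

- $C_0=\emptyset$ and $C_{\alpha+1}=\{\alpha\}$;
- for limit $\alpha$, the set $C_\alpha$ is club in $\alpha$ and has order type at most $\lambda$;
- $C_\delta=C_\alpha\cap\delta$ whenever $\delta<\alpha$ is a limit point of $C_\alpha$.

We do not require $\lambda$ to be a cardinal. For $x\le\eta<\lambda^+$, the code $\rho_0(x,\eta)\in{}^{<\omega}\lambda$ of the walk from $\eta$ to $x$ is defined by $\rho_0(x,x)=\emptyset$ and

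$$\rho_0(x,\eta)=\langle\operatorname{otp}(C_\eta\cap x)\rangle^\frown\rho_0\big(x,\min(C_\eta\setminus x)\big)\qquad(x<\eta).$$

We need three standard facts.

**(W1)** If $x<x'\le\eta$ and the codes $\rho_0(x,\eta)$, $\rho_0(x',\eta)$ have the same length, then the first is lexicographically smaller than the second.

**(W2)** If $x<\delta<\eta$ and $\delta$ is a limit point of $C_\eta$, then $\rho_0(x,\eta)=\rho_0(x,\delta)$.

**(W3)** If $\delta\le\eta$ is a nonzero limit ordinal, then there is a finite sequence $p$ such that $\rho_0(x,\eta)=p^\frown\rho_0(x,\delta)$ for all sufficiently large $x<\delta$.

Fact (W1) holds because each entry of a code determines the next step of the walk and is monotone in $x$. Fact (W2) follows from $C_\delta=C_\eta\cap\delta$. Fact (W3) is proved by induction on $\eta$. If $C_\eta\cap\delta$ is cofinal in $\delta$, take $p=\emptyset$. Otherwise, for all large $x<\delta$ the first entry is $\operatorname{otp}(C_\eta\cap\delta)$ and the first step leads to $\min(C_\eta\setminus\delta)$.

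From now on $\kappa$ is regular and uncountable. Fix a $\square_\kappa$-sequence and a function $t:\kappa\times\kappa^+\to{}^{<\omega}\kappa$. We say that $\beta<\kappa$ *reads* a set $a\subseteq\kappa^+$ if there are $y\in a$ and a limit point $\delta>y$ of $a$ such that $\rho_0(y,\delta)$ is a final segment of $t(\beta,y)$. Here $\delta=\sup a$ is allowed. We call $t$ a *guide* if every $a\subseteq\kappa^+\setminus(\kappa+1)$ of order type $\omega^2$ is read by all sufficiently large $\beta<\kappa$.

The purpose of a guide is as follows. The walk from $y$ down to $x$ shows where $x$ lies in a large homogeneous set, but it need not show where $y$ lies. A guide recovers this information from the largest entry of that walk.

**Lemma 1.** *If some $\square_\kappa$-sequence has a guide, then $\Phi(\kappa)$ holds.*

*Proof.* Fix $d\ge3$. The colours will be the $2^{d-2}$ words $w=w_1\dots w_d$ over $\{+,-\}$ with $w_1=+$ and $w_d=-$.

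Let $u,v$ be finite sequences of ordinals, and let $k$ be at most the length of each. The *$k$-window* of $(u,v)$ is the pair $(u',v')$ of their final segments of length $k$. It *displays* $w$ if there are positions $q_1,\dots,q_d<k$, in any order, such that:

- $u'(q_l)<v'(q_l)$ if $w_l=+$, and $u'(q_l)>v'(q_l)$ if $w_l=-$;
- $\max\{u'(q_l),v'(q_l)\}<\min\{u'(q_{l+1}),v'(q_{l+1})\}$ for $1\le l<d$.

A word displayed by one window is displayed by all longer windows.

For $x<y<\kappa^+$ put
$$u=\rho_0(x,y),\qquad v=t(\max u,\,y).$$
If some window of $(u,v)$ displays a colour, take the shortest such window and let $c(x,y)$ be any colour that it displays. Otherwise choose $c(x,y)$ arbitrarily.

Let $H\subseteq\kappa^+$ have order type $\kappa^d$. We may assume that $\min H>\kappa$. Put $\gamma=\sup H$, so that $\operatorname{cf}\gamma=\kappa$, and write $s(x)=\rho_0(x,\gamma)$.

Enumerate $H$ as $h(\alpha_1,\dots,\alpha_d)$, with all $\alpha_l<\kappa$, increasingly in the lexicographic order. The *$\alpha$-th block* consists of the points with $\alpha_1=\alpha$. To *thin coordinate $l$* means to keep, for each $(\alpha_1,\dots,\alpha_{l-1})$, a set of $\kappa$ values of $\alpha_l$, and to re-enumerate.

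**Claim.** *After thinning, the following hold.*

*(a) For each $y\in H$ there is a finite sequence $p(y)$ such that, whenever $x$ lies in an earlier block than $y$,*
$$\rho_0(x,y)=p(y)^\frown s(x)\qquad\text{and}\qquad C_\gamma\cap(x,y]\neq\emptyset .$$

*(b) All codes $s(x)$, $x\in H$, have the same length $n$. There is a partition $n=Q_0\cup\dots\cup Q_d$ such that for $q\in Q_l$ the entry $s(h(\alpha_1,\dots,\alpha_d))(q)$ depends only on $\alpha_1,\dots,\alpha_l$. If $l\ge1$, this entry is at least $\alpha_l$.*

*(c) The sets $Q_1,\dots,Q_d$ are nonempty.*

*Proof.* (a) Let $\delta_\alpha$ be the supremum of the blocks with index below $\alpha$. For club many limit $\alpha<\kappa$, the ordinal $\delta_\alpha$ is a limit point of $C_\gamma$. Fix such an $\alpha$ and a point $y$ in the $\alpha$-th block, so $y\ge\delta_\alpha$. By (W3) and (W2) there are $p(y)$ and $g(y)<\alpha$ such that
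$$\rho_0(x,y)=p(y)^\frown s(x)\qquad\text{whenever }\delta_{g(y)}<x<\delta_\alpha .$$

The function $g$ takes fewer than $\kappa$ values on each block. So, by thinning coordinates $d,d-1,\dots,2$ in turn, we can make it constant on each of these blocks. By Fodor's lemma it has the same value $\alpha^*$ on stationarily many of them. Keep only those among them with index above $\alpha^*$. Then (a) holds, the point of $C_\gamma$ being $\delta_\alpha$. Further thinning preserves (a).

(b) Every $\kappa$-sequence of ordinals has a subsequence of length $\kappa$ that is constant or strictly increasing. Thin coordinate $d$ so that, for fixed $(\alpha_1,\dots,\alpha_{d-1})$, the length of the code is constant and each entry is constant or strictly increasing in $\alpha_d$.

Next thin coordinate $d-1$. For fixed $(\alpha_1,\dots,\alpha_{d-2})$, arrange that the length and the set of increasing positions do not depend on $\alpha_{d-1}$, and that each remaining entry is constant or strictly increasing in $\alpha_{d-1}$. Continue in this way down to coordinate 1. Let $Q_l$ consist of the positions found to be increasing at coordinate $l$, and let $Q_0$ consist of the rest.

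(c) Suppose $Q_l=\emptyset$ for some $l\ge1$. Let $x'$ have coordinate $l$ equal to $1$ and all other coordinates equal to $0$. Take $\alpha$ above all entries of $s(x')$. Let $x$ have its first $l$ coordinates equal to $0$ and the others equal to $\alpha$. Then $x<x'$. By (b), the codes $s(x)$ and $s(x')$ agree on $Q_0\cup\dots\cup Q_{l-1}$, and $s(x)$ is larger at every other position. This contradicts (W1). $\square$ Claim

Fix a colour $w$. We choose points
$$x=h(\alpha_1,\dots,\alpha_d)\qquad\text{and}\qquad y_i=h(\beta^i_1,\dots,\beta^i_d)\quad(i<\omega^2)$$
one coordinate at a time, for $l=1,\dots,d$. If $w_l=+$, we choose $\alpha_l$ first and then all the $\beta^i_l$. If $w_l=-$, we choose all the $\beta^i_l$ first and then $\alpha_l$.

By (b), choosing coordinate $l$ of a point fixes the entries of its code on $Q_l$. We take each new coordinate above all coordinates and entries fixed so far. There are only countably many of these, so this is possible. We also make $\beta^i_1$ strictly increasing in $i$.

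Since $w_1=+$, the point $x$ lies in an earlier block than every $y_i$. The set $a=\{y_i:i<\omega^2\}$ has order type $\omega^2$. Since $w_d=-$, the coordinate $\alpha_d$ is chosen last, when $a$ is already known. We require in addition that $\alpha_d$ exceed all entries of all $p(y_i)$, and that every $\beta$ with $\alpha_d\le\beta<\kappa$ read $a$.

Put $\beta=\max s(x)$. As $Q_d\neq\emptyset$, we have $\beta\ge\alpha_d$. By (a), $\beta=\max\rho_0(x,y_i)$ for every $i$. Since $\beta$ reads $a$, there are $y\in a$ and a limit point $\delta>y$ of $a$ such that $\rho_0(y,\delta)$ is a final segment of $t(\beta,y)$. By (a), $\delta$ is a limit point of $C_\gamma$. Also $\delta<\gamma$, because $\operatorname{cf}\gamma>\omega$. Hence $\rho_0(y,\delta)=s(y)$ by (W2).

Thus the $n$-window of the pair $(u,v)$ used to define $c(x,y)$ is exactly $(s(x),s(y))$.

Let $X_l$ and $Y_l$ be the sets of entries of $s(x)$ and $s(y)$ on $Q_l$. The two codes agree on $Q_0$. For $l\ge1$, our choices give $X_l<Y_l$ if $w_l=+$, and $Y_l<X_l$ if $w_l=-$. Also, $X_l\cup Y_l$ lies entirely below $X_{l+1}\cup Y_{l+1}$ for $1\le l<d$. By (c), the $n$-window displays $w$.

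Suppose it displays $w'$, by positions $q_1,\dots,q_d$. None of these lies in $Q_0$. No two lie in the same $Q_l$, because there neither pair of entries can lie entirely below the other. Therefore $q_l\in Q_l$ for every $l$, and $w'=w$.

So the shortest window that displays a colour has length at most $n$ and displays only $w$. Hence $c(x,y)=w$. $\square$ Claim, Lemma 1

We turn to part (i). Assume that $(\kappa^+)^L=\kappa^+$. Until the end of Lemma 2 we work in $L$.

We use Jensen's global square sequence [Je72]; see also [FK97]. It assigns to each singular limit ordinal $\alpha$ a club $D_\alpha\subseteq\alpha$ of order type less than $\alpha$. Every limit point $\delta<\alpha$ of $D_\alpha$ is singular and satisfies $D_\delta=D_\alpha\cap\delta$. The construction is local: a single formula defines $D_\alpha$ in every $L_\xi\models\mathrm{ZF}^-$ in which $\alpha$ is singular.

For an infinite limit ordinal $\lambda$, define $C^\lambda_\alpha$ for limit $\alpha<\lambda^+$ by recursion. If $\alpha\le\lambda$, let $C^\lambda_\alpha=\alpha$. If $\alpha>\lambda$, let $e:\tau\to D_\alpha\setminus(\lambda+1)$ be the increasing enumeration, so that $\tau<\alpha$, and put $C^\lambda_\alpha=e[C^\lambda_\tau]$. An induction shows that this gives a $\square_\lambda$-sequence. Write $\rho_0^\lambda$ for its codes. Locality yields:

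**(L)** A single formula defines $\rho_0^\lambda(x,\eta)$, for $x\le\eta<\xi$, in every $L_\xi\models\mathrm{ZF}^-$ whose largest cardinal is $\lambda$.

For $\kappa<y<\kappa^+$ and $\lambda<\kappa$, let $X(\lambda,y)$ be the least elementary submodel of $L_{\kappa^+}$ that includes $\lambda\cup\{y\}$. The set
$$E_y=\{\lambda<\kappa:X(\lambda,y)\cap\kappa=\lambda\}$$
is club in $\kappa$. For $\lambda\in E_y$, let $\pi:L_\xi\to X(\lambda,y)$ be the inverse of the transitive collapse. Then $\xi<\lambda^+$, the map $\pi$ is the identity on $\lambda$, and $\pi(\lambda)=\kappa$. Put $\bar y=\pi^{-1}(y)$ and
$$U=U(\lambda,y)=\{A\in L_{\bar y}:A\subseteq\lambda,\ \lambda\in\pi(A)\}.$$

The *stages* of $(\lambda,y)$ form a continuous increasing sequence of ordinals $\xi_i<\lambda^+$, starting with $\xi_0=\lambda$. If $\xi_i\le\bar y$, then $\xi_{i+1}$ is the least ordinal above $\xi_i$ such that
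$$L_{\xi_{i+1}}\prec L_{\lambda^+}\qquad\text{and}\qquad U\cap L_{\xi_i}\in L_{\xi_{i+1}}.$$
The sequence stops at the first stage above $\bar y$, which we call $\eta(\lambda,y)$.

**Lemma 2.** *The stages of $(\lambda,y)$ have at most one limit point.*

*Proof.* Otherwise $\xi_{\omega+1}\le\bar y$. Now $\lambda$ is an uncountable cardinal in $L_\xi$, hence in $L_{\xi_1}$. As $L_{\xi_1}\prec L_{\lambda^+}$, it is an uncountable cardinal of $L$.

We first show, by Rowbottom's argument, that every $f:[\lambda]^n\to2$ in $L_{\xi_\omega}$ has a homogeneous set in $U\cap L_{\xi_\omega}$. This is clear for $n=1$. Let $f:[\lambda]^{n+1}\to2$ belong to $L_{\xi_k}$, where $1\le k<\omega$. For $b\in[\lambda]^n$, let $g(b)$ be the colour for which
$$A_b=\{\alpha<\lambda:\alpha>\max b,\ f(b\cup\{\alpha\})=g(b)\}\in U .$$
Both $g$ and $\langle A_b:b\in[\lambda]^n\rangle$ are definable from $f$ and $U\cap L_{\xi_k}$, so they belong to $L_{\xi_{k+1}}$. Applying $\pi$, we see that
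$$A=\{\alpha<\lambda:\alpha\in A_b\text{ for all }b\in[\alpha]^n\}$$
belongs to $U$. Its intersection with a homogeneous set for $g$ is homogeneous for $f$.

For each formula $\varphi$, let $H_\varphi$ be the $<_L$-least member of $U\cap L_{\xi_\omega}$ on whose increasing tuples $\varphi$ has a constant truth value in $L_\lambda$. Since $U\cap L_{\xi_\omega}\in L_{\xi_{\omega+1}}$, the sequence of all $H_\varphi$ belongs to $L_{\xi_{\omega+1}}\subseteq L_{\bar y}$. Thus $I=\bigcap_\varphi H_\varphi$ satisfies $\lambda\in\pi(I)$, so $I$ is unbounded in $\lambda$. As $\lambda$ is regular in $L_\xi$, the set $I$ has order type $\lambda$.

We have found, in $L$, an uncountable set of indiscernibles for $L_\lambda$. By Silver's theorem (see [Ka03, §9]), $L$ then satisfies "$0^\#$ exists", which is impossible. $\square$

Suppose that $\kappa<y<\kappa^+$, $\beta<\kappa$ and $E_y\cap(\beta+1)\neq\emptyset$. Let $\lambda(\beta,y)$ be the largest element of this set. With $\lambda=\lambda(\beta,y)$, and $\bar y$ computed from $X(\lambda,y)$, put
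$$t(\beta,y)=\rho_0^\lambda\big(\bar y,\ \eta(\lambda,y)\big).$$
In all other cases put $t(\beta,y)=\emptyset$. We now return to $V$, where $C^\kappa$ is still a $\square_\kappa$-sequence.

**Lemma 3.** *The function $t$ is a guide for $C^\kappa$.*

*Proof.* Let $a\subseteq\kappa^+\setminus(\kappa+1)$ have order type $\omega^2$. Let $z=\sup a$, and let $b$ consist of $a$ together with all its limit points, including $z$.

If $y<y'$ are in $b$, then $y\in X(\nu,y')$ for all large $\nu<\kappa$, because every such hull contains a map from $\kappa$ onto $y'$. As $b$ is countable, one $\nu\in E_z$ works for all pairs.

Suppose that $y<y'$ are in $b$ and $\nu\le\lambda\in E_{y'}$. Then $X(\lambda,y)\subseteq X(\lambda,y')$, so $\lambda\in E_y$. Both hulls meet $L_y$ in $f[\lambda]$, where $f$ is the $<_L$-least map from $\kappa$ onto $L_y$. The two collapses therefore agree on $L_y\cup\{y\}$, and
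$$U(\lambda,y)=U(\lambda,y')\cap L_{\bar y}.$$
Consequently the stages of $(\lambda,y)$ are an initial segment of the stages of $(\lambda,y')$.

Fix $\beta$ with $\nu\le\beta<\kappa$. We show that $\beta$ reads $a$. By the preceding paragraph, $\lambda(\beta,y)$ is defined and at least $\nu$ for all $y\in b$, and it is non-increasing in $y$. So it has a constant value $\lambda$ on a final segment $b'$ of $b\cap z$. For $y\in b'$, the notation $\bar y$ is now unambiguous.

Choose two limit points $\delta_1<\delta_2<z$ of $a$ above $\min b'$. By Lemma 2, for some $\delta\in\{\delta_1,\delta_2\}$ the ordinal $\bar\delta$ is not a limit point of the stages of $(\lambda,\delta_2)$. Let $\eta$ be the least of these stages that is at least $\bar\delta$.

The ordinals $\bar y$, for $y\in a\cap b'\cap\delta$, are cofinal in $\bar\delta$. Hence $\eta(\lambda,y)=\eta$ for all sufficiently large such $y$. By (W3) applied to $C^\lambda$, for all sufficiently large such $y$ the sequence
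$$t(\beta,y)=\rho_0^\lambda(\bar y,\eta)$$
has $\rho_0^\lambda(\bar y,\bar\delta)$ as a final segment.

Let $\pi$ be the inverse collapse of $X(\lambda,\delta)$. By (L) and elementarity,
$$\pi\big(\rho_0^\lambda(\bar y,\bar\delta)\big)=\rho_0^\kappa(y,\delta).$$
But $\pi$ fixes finite sequences of ordinals below $\lambda$, so the two codes are equal. Thus $\beta$ reads $a$. $\square$

Lemmas 1 and 3 prove (i), and with it (ii).

For (iii), let $\kappa$ be measurable and assume GCH. First add a $\square_\kappa$-sequence by Jensen's forcing, which adds no $\kappa$-sequences. Then force with the Easton support iteration that adds a Cohen subset to each inaccessible cardinal below $\kappa$. Call the resulting model $V_1$.

By standard arguments (see [Cu10]), cofinalities and GCH are preserved, and $\mathrm{Add}(\kappa,1)$ forces over $V_1$ that $\kappa$ is measurable. Fix a $\square_\kappa$-sequence in $V_1$.

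In $V_1$, let $\mathbb Q$ consist of all $p=(\beta_p,s_p,t_p,\mathcal A_p)$ such that:

- $\beta_p<\kappa$ and $s_p\in[\kappa^+]^{<\kappa}$;
- $t_p:\beta_p\times s_p\to{}^{<\omega}\kappa$;
- $\mathcal A_p$ is a family of fewer than $\kappa$ subsets of $s_p$, each of order type $\omega^2$.

Put $q\le p$ if each component of $q$ includes the corresponding component of $p$, and every $\beta\in[\beta_p,\beta_q)$ reads every $a\in\mathcal A_p$ with respect to $t_q$.

We will show that the initial parts of $\mathbb Q$ are Cohen forcing. The same feature is used in work on the failure of diamond on the regular cardinals; see [DH06].

**Lemma 4.** *The forcing $\mathbb Q$ preserves cofinalities and adds a guide, and $\kappa$ is Ramsey in the extension.*

*Proof.* The componentwise union of a descending sequence of length less than $\kappa$ is its greatest lower bound. Among any $\kappa^+$ conditions, the $\Delta$-system lemma gives two with the same $\beta_p$ whose functions agree on their common domain. Their union extends both. So $\mathbb Q$ is ${<}\kappa$-closed and $\kappa^+$-c.c.

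We can add points to $s_p$, defining $t_p$ arbitrarily on them, and we can add sets to $\mathcal A_p$. We can also increase $\beta_p$. To do so, fix $\eta>\sup s_p$ and put $t(\beta,y)=\rho_0(y,\eta)$ for each new $\beta$ and each $y\in s_p$. By (W3), each new $\beta$ then reads each $a\in\mathcal A_p$, with $\delta=\sup a$. No countable sets of ordinals are added. Hence, for a generic filter $G$, the function $\bigcup_{p\in G}t_p$ is a guide.

For $\kappa\le\xi<\kappa^+$, let $\mathbb Q_\xi=\{p:s_p\subseteq\xi\}$. Obtain $p\restriction\xi\in\mathbb Q_\xi$ from $p\in\mathbb Q$ by restricting $s_p$ and $t_p$ to points below $\xi$ and keeping only those $a\in\mathcal A_p$ with $a\subseteq\xi$. Restriction preserves the order and fixes the members of $\mathbb Q_\xi$.

Suppose that $q\in\mathbb Q_\xi$ and $q\le p\restriction\xi$. Take the union of $p$ and $q$, and fix $\eta>\sup s_p$. Complete the function by setting $t(\beta,y)=\rho_0(y,\eta)$ for $\beta\in[\beta_p,\beta_q)$ and $y\in s_p\setminus\xi$. The resulting condition extends $q$. It also extends $p$. Indeed, a set $a\in\mathcal A_p$ with $a\subseteq\xi$ is read by these $\beta$ because $q\le p\restriction\xi$. Any other $a\in\mathcal A_p$ has a final segment in $s_p\setminus\xi$, and so is read by (W3). Thus $\mathbb Q_\xi$ is a complete suborder of $\mathbb Q$.

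The forcing $\mathbb Q_\xi$ has size $\kappa$, has greatest lower bounds for descending sequences of length less than $\kappa$, and has an antichain of size $\kappa$ below each condition. It therefore has a dense subset isomorphic to the tree ${}^{<\kappa}\kappa$, and is equivalent to $\mathrm{Add}(\kappa,1)$. So $\kappa$ is measurable in $V_1[G\cap\mathbb Q_\xi]$.

By the chain condition, every $f:[\kappa]^{<\omega}\to2$ in $V_1[G]$ belongs to one of these intermediate models. There it has a homogeneous set of size $\kappa$, and this set remains homogeneous in $V_1[G]$. Hence $\kappa$ is Ramsey in $V_1[G]$. $\square$

Lemmas 1 and 4 give (iii), and the theorem is proved.
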